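\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\fM}{\mathfrak M}
\newcommand{\ax}{\langle x\rangle}
\newcommand{\df}[1]{\textbf{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\spann}{span}
\newcommand{\matco}{\operatorname{matco}}
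\newcommand{\Gext}{\Gamma\text{-}\mathrm{ext}}
\newcommand{\Ghull}{\Gamma\text{-}\overline{\mathrm{opco}}_{\mathrm{sot}}}

\title[Krein--Milman for $\Gamma$-convex sets]{A direct proof of the Krein--Milman theorem\\ for noncommutative partial convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klep, McCullough and \v Strekelj proved that a bounded, strongly closed operator $\Gamma$-convex set is the closed hull of its $\Gamma$-extreme points. Their proof depends on the noncommutative Krein--Milman theorem of Davidson and Kennedy. This article gives a short proof that uses only classical convexity. The $\Gamma$-extreme points are found by maximizing the norms of words, one word at a time, over a fixed compact convex set of moments. The argument needs no normalization at the origin, and it expresses every matrix point as a finite $\Gamma$-convex combination of $\Gamma$-extreme points. A short proof of the accompanying duality theorem is included.
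\end{abstract}

\maketitle

\section{Introduction}

A compact convex set can be recovered from its extreme points. For matrix convex sets \cite{EW,WW}, where the weights in a convex combination are matrices, this principle is more delicate. The natural extreme points correspond to Arveson's boundary representations \cite{Arv,Kle,DK15}, and there may be none of finite size \cite{Eve}. After operators are admitted as points, the principle holds again \cite{DK}.

The theory of $\Gamma$-convexity \cite{JKMMP} allows only those combinations that respect a given tuple $\Gamma$ of polynomials. The choice $\Gamma=x$ gives matrix convexity, while $\Gamma=(x,y,y^2)$ gives convexity in $x$ for fixed $y$. Klep, McCullough and \v Strekelj \cite{KMS} established a Krein--Milman theorem in this generality, and our purpose is to prove it directly. Subsections~\ref{ss:free} and~\ref{ss:gamma} recall the definitions. Subsection~\ref{ss:main} states the results and compares the proofs.

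\subsection{Free polynomials and free sets}\label{ss:free}
Let $\C\ax$ be the algebra of polynomials in noncommuting variables $x=(x_1,\dots,x_g)$, with the involution that fixes each $x_j$. A \df{tuple} is a list $X=(X_1,\dots,X_g)$ of bounded self-adjoint operators on a nonzero separable Hilbert space $\cH_X$. Its \df{level} is $\dim\cH_X\in\N\cup\{\infty\}$. Operations on tuples are coordinatewise. We write $\bbS_n$ for the self-adjoint part of $M_n=M_n(\C)$ and $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

A graded set $\bm K=(K_n)_{n\in\N\cup\{\infty\}}$ of tuples is \df{free} if it is closed under unitary equivalence and under at most countable direct sums of bounded families. We identify Hilbert spaces of equal dimension when convenient. The set $\bm K$ is \df{bounded} if one constant bounds $\|X_j\|$ for all $X\in\bm K$ and all $j$. It is \df{SOT-closed} if every $K_n$ is closed in the strong operator topology.

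\subsection{Preliminaries on operator $\Gamma$-convexity}\label{ss:gamma}
Fix $\Gamma=(\gamma_1,\dots,\gamma_r)$, where $\gamma_j=\gamma_j^*\in\C\ax$ and $\gamma_j=x_j$ for $j\le g$. Put $\gamma_0=1$. The next two definitions are those of \cite{KMS}.

\begin{definition}
A tuple $Y$ and an isometry $T$ into $\cH_Y$ form a \df{$\Gamma$-pair} if $T^*\Gamma(Y)T=\Gamma(T^*YT)$. A free set $\bm K$ is \df{operator $\Gamma$-convex} if it contains $T^*YT$ for every $\Gamma$-pair $(Y,T)$ with $Y\in\bm K$. The smallest SOT-closed operator $\Gamma$-convex set containing $\bm S$ is denoted by $\Ghull(\bm S)$. A finite sum
\begin{equation}\label{e:comb}
 X=\sum_{i=1}^k T_i^*Y^{(i)}T_i
\end{equation}
is a \df{$\Gamma$-convex combination} if $\bigoplus_iY^{(i)}$ and the column $\col(T_1,\dots,T_k)$ form a $\Gamma$-pair.
\end{definition}

The inclusion of a reducing subspace always gives a $\Gamma$-pair. Since our operators are self-adjoint, an operator $\Gamma$-convex set is therefore closed under restriction to nonzero closed invariant subspaces.

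\begin{definition}\label{d:ext}
A point $X$ of an operator $\Gamma$-convex set $\bm K$ is \df{$\Gamma$-extreme} if the following holds for every $\Gamma$-convex combination \eqref{e:comb} with all $Y^{(i)}\in\bm K$ and all $T_i\ne0$. Each $T_i$ is a scalar multiple of an isometry $W_i$ such that $(Y^{(i)},W_i)$ is a $\Gamma$-pair, and the range of $W_i$ splits $Y^{(i)}$ as the direct sum of a unitary copy of $X$ and a (possibly absent) point of $\bm K$. We write $\Gext(\bm K)$ for the set of these points.
\end{definition}

To verify this condition it suffices to show that each $T_i$ is a multiple of an isometry $W_i$ with $Y^{(i)}W_i=W_iX$. Indeed, the range of $W_i$ then reduces $Y^{(i)}$, and $W_i$ implements the required unitary equivalence.

\subsection{Main results and guide to the paper}\label{ss:main}

\subsubsection{Extreme points}
Section~\ref{s:ext} proves the following theorem.

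\begin{theorem}[\textbf{Krein--Milman theorem for $\Gamma$-convex sets}]\label{t:KM}
Every nonempty, bounded, SOT-closed operator $\Gamma$-convex set $\bm K$ has a $\Gamma$-extreme point, and
\[
 \bm K=\Ghull\big(\Gext(\bm K)\big).
\]
Moreover, for finite $n$, each point of $K_n$ is a $\Gamma$-convex combination of at most $(r+1)n^2$ points of $\Gext(\bm K)$, possibly of infinite level.
\end{theorem}

The first assertion is proved in \cite[Section~3]{KMS} under the additional hypotheses $\Gamma(0)=0$ and $0\in\bm K$. That proof shows that the operator convex hull of $\Gamma(\bm K)$ is a compact nc convex set and applies the noncommutative Krein--Milman theorem \cite[Theorem~6.4.2]{DK}. It then pulls back the extreme points and compares the two closed hulls by the separation theorem \cite[Theorem~3.8]{JKMMP}. The hard step is thus the existence of enough boundary representations. Arveson \cite{Arv} obtained these by disintegrating a maximal dilation. Davidson and Kennedy \cite{DK15} obtained them from an iterated limit of one-dimensional dilations, each of which has to be kept pure.

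The proof here uses none of these results and constructs no dilations. We prescribe the moments $V^*\gamma_j(X)V$ and maximize $\|w(X)V\|_2$ for each word $w$ in turn, shorter words first. A compression cannot increase a norm, and an induction on words then shows that a cyclic maximizer has only trivial $\Gamma$-dilations. The maximizers form a face of a compact convex set, and an ordinary extreme point of this face yields a $\Gamma$-extreme point. Only two theorems are quoted.
\begin{itemize}
\item (Krein--Milman) A nonempty compact convex subset of a Hausdorff locally convex space has an extreme point.
\item (Minkowski--Carath\'eodory) In a real affine space of dimension $d$, each point of a compact convex set is a convex combination of at most $d+1$ of its extreme points.
\end{itemize}

Several ingredients have precedents. Detecting trivial dilations through maximal norms comes from Agler \cite{Ag}, Dritschel and McCullough \cite{DM}, and Arveson \cite{Arv}. Normalizing a trace to turn matrix convex combinations into ordinary ones is a device of Webster and Winkler \cite{WW}, from which Hartz and Lupini \cite{HL} derived Carath\'eodory bounds like the one above. The sources of our compactness lemma are given in Subsection~\ref{ss:compact}. The step that we have not found in the literature is the word-by-word maximization in Proposition~\ref{p:key}. Appendix~\ref{s:app} shows that it also proves the theorem of \cite{DK15} for arbitrary operator systems.

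\subsubsection{Duality}
A Webster--Winkler duality for $\Gamma$-convex sets is also established in \cite{KMS}. Section~\ref{s:dual}, which is independent of Section~\ref{s:ext}, proves it under fewer hypotheses by standard arguments. We do not revisit the Lasserre--Parrilo lifts of \cite[Section~4]{KMS}.

\section{Extreme points of $\Gamma$-convex sets}\label{s:ext}

Throughout this section $\bm K$ is a nonempty, bounded, SOT-closed operator $\Gamma$-convex set.

\subsection{A compactness lemma}\label{ss:compact}
A bounded sequence of tuples has a subsequence that converges strongly after suitable changes of basis. This principle appears in \cite[Lemma~4.5]{Man} and, as a theorem of Pascoe, in \cite[Section~3.1]{KMS}; see also \cite{AM}. We need only the following form of it, which we prove by the same band matrix idea.

\begin{lemma}\label{l:compact}
Let $Y^{(k)}\in\bm K$, and let $\xi^{(k)}_m\in\cH_{Y^{(k)}}$ be uniformly bounded vectors, where $k,m\in\N$. There are $Y\in\bm K$ and $\xi_m\in\cH_Y$ such that, along one subsequence of the indices $k$,
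\[
 \big\langle p(Y^{(k)})\xi^{(k)}_a,\xi^{(k)}_b\big\rangle\longrightarrow\langle p(Y)\xi_a,\xi_b\rangle
 \qquad\text{for all } p\in\C\ax \text{ and } a,b\in\N.
\]
\end{lemma}

\begin{proof}
Fix $k$. After adding countably many copies of $Y^{(k)}$, we may assume that it has infinite level. Choose a unit vector $e_1$. At step $m=1,2,\dots$, extend the orthonormal list, which already includes $e_m$, by $g+1$ vectors so that
\begin{equation}\label{e:band}
 \xi^{(k)}_m,\ Y^{(k)}_1e_m,\ \dots,\ Y^{(k)}_ge_m\in\spann\{e_1,\dots,e_{1+m(g+1)}\}.
\end{equation}
The closed span of the $e_m$ is invariant under $Y^{(k)}$ and contains every $\xi_m^{(k)}$. By restricting to it, we may assume that all the $Y^{(k)}$ act on $\ell^2$ and satisfy \eqref{e:band} for the standard basis.

For fixed $m$, the vectors in \eqref{e:band} now lie in a bounded subset of a finite-dimensional space independent of $k$. Along a diagonal subsequence they converge in norm for every $m$. Thus $\xi_m^{(k)}$ tends to some $\xi_m$ and, as $\bm K$ is bounded, $Y^{(k)}$ tends strongly to some $Y$. Since $\bm K$ is SOT-closed, $Y\in\bm K$. Multiplication is strongly continuous on bounded sets, so $p(Y^{(k)})\to p(Y)$ strongly, and the lemma follows.
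\end{proof}

\subsection{Moment maps and $\Gamma$-extreme points}
Fix $n\in\N$. For a tuple $X$ and a linear map $V:\C^n\to\cH_X$, define the \df{moment map}
\[
 \mu_{X,V}:\C\ax\to M_n,\qquad \mu_{X,V}(p)=V^*p(X)V,
\]
and let
\[
 \fM_n=\{\mu_{X,V}\ :\ X\in\bm K,\ \tr V^*V=n\}.
\]
We give $\fM_n$ the topology of pointwise convergence, which is metrizable because there are countably many words. Lemma~\ref{l:compact}, applied to the columns of $V$ followed by zeros, shows that $\fM_n$ is compact. It is convex because, for convex weights $t_i$,
\begin{equation}\label{e:convex}
 \sum_i t_i\,\mu_{X^{(i)},V_i}=\mu_{X,V},\qquad\text{where }X=\bigoplus_iX^{(i)},\quad V=\col\big(\sqrt{t_i}\,V_i\big).
\end{equation}
Put $\rho(\mu)=(\mu(\gamma_0),\dots,\mu(\gamma_r))$. Then $\cC_n=\rho(\fM_n)$ is a compact convex subset of $\bbS_n^{r+1}$. By the trace condition it lies in a real affine space of dimension $(r+1)n^2-1$.

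\begin{proposition}\label{p:key}
Every extreme point $c$ of $\cC_n$ has the form $\rho(\mu_{X,V})$ with $X\in\Gext(\bm K)$.
\end{proposition}

\begin{proof}
List the words as $w_0=1,w_1,w_2,\dots$ in order of nondecreasing length. Let $F_0=\{\mu\in\fM_n:\rho(\mu)=c\}$. For $\ell\ge1$, let $F_\ell$ be the set of maximizers on $F_{\ell-1}$ of the continuous affine function
\[
 \mu_{X,V}\longmapsto\tr\mu_{X,V}(w_\ell^*w_\ell)=\|w_\ell(X)V\|_2^2 .
\]
The $F_\ell$ are decreasing nonempty compact faces of $\fM_n$. Their intersection is again such a face, so it contains an extreme point $\mu=\mu_{X,V}$ of $\fM_n$. Restricting $X$ to the invariant subspace generated by the range of $V$ does not change $\mu$. We may therefore assume that
\begin{equation}\label{e:cyclic}
 \text{the ranges of the maps $w_\ell(X)V$ span a dense subspace of $\cH_X$.}
\end{equation}

To see that $X$ is $\Gamma$-extreme, consider a $\Gamma$-convex combination \eqref{e:comb} with $Y^{(i)}\in\bm K$ and $T_i\neq0$. Put $Y=\bigoplus_iY^{(i)}$, $T=\col(T_i)$ and $\nu=\mu_{Y,TV}$. We claim that, for all $\ell\ge0$,
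\begin{equation}\label{e:claim}
 \nu\in F_\ell\qquad\text{and}\qquad w_\ell(Y)TV=Tw_\ell(X)V .
\end{equation}
For $\ell=0$ this holds because $T^*T=I$ and $T^*\Gamma(Y)T=\Gamma(X)$. Let $\ell\ge1$ and assume \eqref{e:claim} for all smaller indices. Write $w_\ell=x_ju$ and $Z=w_\ell(Y)TV$. The word $u$ occurs earlier in the list, so
\[
 T^*Z=T^*Y_j\,u(Y)TV=T^*Y_jT\,u(X)V=w_\ell(X)V .
\]
Since $\nu\in F_{\ell-1}$ and $\mu\in F_\ell$,
\[
 \|Z\|_2\le\|w_\ell(X)V\|_2=\|T^*Z\|_2=\|TT^*Z\|_2 .
\]
But $TT^*$ is an orthogonal projection. Hence equality holds, so that $\nu\in F_\ell$, and $Z=TT^*Z=Tw_\ell(X)V$. This proves \eqref{e:claim}.

The $i$th row of \eqref{e:claim} says that $w(Y^{(i)})T_iV=T_iw(X)V$ for every word $w$. By \eqref{e:cyclic}, it follows that $Y^{(i)}T_i=T_iX$, and also that $T_iV\ne0$, since $T_i\neq0$. Set
\[
 t_i=\tfrac1n\|T_iV\|_2^2>0,\qquad W_i=t_i^{-1/2}T_i,\qquad \mu_i=\mu_{Y^{(i)},W_iV}\in\fM_n .
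\]
Then $Y^{(i)}W_i=W_iX$, and therefore
\begin{equation}\label{e:gram}
 \mu_i(u^*w)=\big(u(X)V\big)^*\,W_i^*W_i\,\big(w(X)V\big)\qquad\text{for all words }u,w .
\end{equation}
From $\sum_iT_i^*T_i=I$ we get $\sum_it_i=1$ and $\sum_it_i\mu_i=\mu$. As $\mu$ is extreme, $\mu_i=\mu$ for each $i$. Now \eqref{e:gram} and \eqref{e:cyclic} give $W_i^*W_i=I$. Thus $T_i$ is a multiple of an isometry that intertwines $X$ and $Y^{(i)}$, as required.
\end{proof}

\begin{remark}
It is tempting to skip the maximization and take any extreme point of $F_0$. In the setting of operator systems, Davidson and Hartz \cite{DH} showed that this fails: an extreme extension of a pure state need not give a boundary representation.
\end{remark}

\subsection{Krein--Milman for operator $\Gamma$-convex sets}

\begin{proof}[Proof of Theorem~\ref{t:KM}]
Let $\bm L=\Ghull(\Gext(\bm K))$, so that $\bm L\subseteq\bm K$. Fix $X\in\bm K$ and an orthonormal basis $(e_m)$ of $\cH_X$. For finite $n\le\dim\cH_X$, let $J_n:\C^n\to\cH_X$ be the isometry with columns $e_1,\dots,e_n$. The point $\rho(\mu_{X,J_n})$ is a convex combination of at most $(r+1)n^2$ extreme points of $\cC_n$. By Proposition~\ref{p:key} and \eqref{e:convex}, there are a direct sum $Y^{(n)}$ of at most $(r+1)n^2$ points of $\Gext(\bm K)$ and a map $V_n$ such that
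\begin{equation}\label{e:corner}
 V_n^*\gamma_j(Y^{(n)})V_n=J_n^*\gamma_j(X)J_n,\qquad 0\le j\le r .
\end{equation}
In particular $\Gext(\bm K)\ne\emptyset$ and $Y^{(n)}\in\bm L$. The case $j=0$ shows that $V_n$ is an isometry.

If $X$ has finite level $n$, we may take $J_n=I$. The cases $1\le j\le g$ of \eqref{e:corner} give $X=V_n^*Y^{(n)}V_n$, and then \eqref{e:corner} says that $(Y^{(n)},V_n)$ is a $\Gamma$-pair. This proves both $X\in\bm L$ and the last assertion of the theorem.

If $X$ has infinite level, apply Lemma~\ref{l:compact}, with $\bm L$ in place of $\bm K$, to the tuples $Y^{(n)}$ and the columns of $V_n$ followed by zeros. By \eqref{e:corner}, we obtain $Y\in\bm L$ and vectors $\xi_m$ with
\[
 \langle\gamma_j(Y)\xi_a,\xi_b\rangle=\langle\gamma_j(X)e_a,e_b\rangle,\qquad 0\le j\le r,\quad a,b\in\N .
\]
Hence $Ve_m=\xi_m$ defines an isometry with $V^*\Gamma(Y)V=\Gamma(X)$. As before, $X=V^*YV$ and $(Y,V)$ is a $\Gamma$-pair, so $X\in\bm L$.
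\end{proof}

\section{Duality in the $\Gamma$-convex setting}\label{s:dual}

In this section graded sets have finite levels only, and operators may act on nonseparable spaces. Following \cite{KMS}, the \df{$\Gamma$-operator system} of a tuple $A$ is $\cR_A=\spann\{\gamma_0(A),\dots,\gamma_r(A)\}$. A unital completely positive (ucp) map $\varphi$ on $\cR_A$ is \df{$\Gamma$-ucp} if $\varphi(\gamma_j(A))=\gamma_j(\varphi(A))$ for all $j$. An isomorphism is a $\Gamma$-ucp bijection with $\Gamma$-ucp inverse. The bounded graded set $W^\Gamma(A)$ consists of the tuples $\varphi(A)$, where $\varphi$ is a matrix-valued $\Gamma$-ucp map.

In the other direction, a nonempty bounded graded set $\bm K$ determines the tuple $\widehat Y_{\bm K}=\bigoplus_{Y\in\bm K}Y$. The matrix convex hull $\matco(\Gamma(\bm K))$ consists of all $V^*\Gamma(Y)V$, where $Y$ is a finite direct sum of points of $\bm K$ and $V$ is an isometry. A bar denotes its levelwise closure.

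\begin{theorem}[\textbf{Duality for $\Gamma$-convex sets}]\label{t:dual}
\mbox{}
\begin{enumerate}[\rm(a)]
\item If $A$ is an at most countable direct sum of matrix tuples and $\bm K=W^\Gamma(A)$, then $\cR_A$ and $\cR_{\widehat Y_{\bm K}}$ are isomorphic.
\item For every nonempty bounded graded set $\bm K$,
\[
 W^\Gamma(\widehat Y_{\bm K})=\Gamma^{-1}\big(\overline{\matco}(\Gamma(\bm K))\big).
\]
In particular, $\bm K=W^\Gamma(\widehat Y_{\bm K})$ exactly when $\bm K=\Gamma^{-1}\big(\overline{\matco}(\Gamma(\bm K))\big)$.
\end{enumerate}
\end{theorem}

This contains the duality theorem of \cite[Section~2.3]{KMS}. There the $\gamma_j(A)$ are assumed linearly independent in (a), and the hypotheses of (b) include $\Gamma(0)=0$ and $0\in K_1$. Our proof of (a) condenses theirs. For (b) we use the usual separation argument for cones of completely positive maps in place of the Effros--Winkler theorem \cite{EW}.

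\begin{proof}
Write $\widehat Y=\widehat Y_{\bm K}$.

(a) The direct sum of all matrix-valued $\Gamma$-ucp maps on $\cR_A$ is ucp and sends $\gamma_j(A)$ to $\gamma_j(\widehat Y)$. Compression to a matrix summand of $A$ is $\Gamma$-ucp, so each such summand is also a summand of $\widehat Y$. The direct sum of the corresponding compressions of $\widehat Y$ is ucp and sends $\gamma_j(\widehat Y)$ to $\gamma_j(A)$. These two maps are mutually inverse and $\Gamma$-ucp.

(b) Suppose $\Gamma(B)=\lim_kV_k^*\Gamma(Y^{(k)})V_k$ is a limit of points of $\matco(\Gamma(\bm K))$. The maps $\gamma_j(\widehat Y)\mapsto V_k^*\gamma_j(Y^{(k)})V_k$ are built from compressions and direct sums, so they are well defined and ucp. Their limit sends $\gamma_j(\widehat Y)$ to $\gamma_j(B)$. Hence $B\in W^\Gamma(\widehat Y)$.

Conversely, let $B=\varphi(\widehat Y)$ for a $\Gamma$-ucp map $\varphi$ into $M_n$. Let $\cD\subseteq\bbS_n^{r+1}$ be the convex cone of all $(V^*\gamma_j(Y)V)_{j=0}^r$, where $Y$ is a finite direct sum of points of $\bm K$ and $V:\C^n\to\cH_Y$ is linear. With $\omega=\sum_{a=1}^ne_a\otimes e_a$, every real linear functional on $\bbS_n^{r+1}$ has the form
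\[
 f(Z)=\Big\langle\sum_{j=0}^r(P_j\otimes Z_j)\,\omega,\omega\Big\rangle,\qquad P_j\in\bbS_n .
\]
Suppose $f\ge0$ on $\cD$. As $V$ varies, $(I\otimes V)\omega$ runs through $\C^n\otimes\cH_Y$. So $\sum_jP_j\otimes\gamma_j(Y)\succeq0$ for all $Y\in\bm K$, and hence for $Y=\widehat Y$. Applying $\mathrm{id}\otimes\varphi$ gives $f(I,\Gamma(B))\ge0$. By separation in $\bbS_n^{r+1}$, the point $(I,\Gamma(B))$ lies in the closure of $\cD$, say
\[
 V_k^*V_k\to I,\qquad V_k^*\Gamma(Y^{(k)})V_k\to\Gamma(B).
\]
For large $k$, replace $V_k$ by the isometry $V_k(V_k^*V_k)^{-1/2}$. The limit is unchanged, so $\Gamma(B)\in\overline{\matco}(\Gamma(\bm K))$.
\end{proof}

\appendix

\section{Boundary representations of an operator system}\label{s:app}

The maximization in Proposition~\ref{p:key} does not depend on countability. To illustrate this, we reprove \cite[Theorem~3.1]{DK15}, which is not used above. Working with states on $M_n(\cS)$ is an idea credited there to Kleski. Let $\cS$ be an operator system generating a unital C$^*$-algebra $\cA$. An irreducible representation $\pi$ of $\cA$ is a \df{boundary representation} if it is the only ucp extension of $\pi|_\cS$ to $\cA$.

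\begin{theorem}[Davidson--Kennedy]
For each $s\in M_n(\cS)$ there is a boundary representation $\pi$ with $\|(\mathrm{id}\otimes\pi)(s)\|=\|s\|$.
\end{theorem}

\begin{proof}
After replacing $s$ by $\left(\begin{smallmatrix}0&s\\ s^*&0\end{smallmatrix}\right)$, we may assume that $s$ is self-adjoint with $\|s\|$ in its spectrum. The states $\mu$ of $M_n(\cA)$ with $\mu(s)=\|s\|$ form a nonempty weak$^*$ compact face $F$. Well-order the words in the alphabet $\cS$ so that shorter words come first, and evaluate words as products in $\cA$. Recursively, let $F_w$ be the set of maximizers of $\mu\mapsto\mu(I_n\otimes w^*w)$ on $F\cap\bigcap_{u<w}F_u$. By compactness these faces and their intersection are nonempty, so the intersection contains a pure state $\mu$. Its GNS representation is $\mathrm{id}\otimes\pi$ with $\pi$ irreducible and with a unit cyclic vector $(\xi_1,\dots,\xi_n)$. Since $\mu\in F$, we have $\|(\mathrm{id}\otimes\pi)(s)\|=\|s\|$.

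Let $\varphi$ be a ucp extension of $\pi|_\cS$. By Stinespring's theorem, $\varphi=T^*\sigma(\cdot)T$ for a unital representation $\sigma$ and an isometry $T$. Let $V$ have columns $\xi_1,\dots,\xi_n$, and let $\nu\in F$ be the vector state of $\mathrm{id}\otimes\sigma$ at $(T\xi_1,\dots,T\xi_n)$. We show by transfinite induction that $\nu\in F_w$ and $\sigma(w)TV=T\pi(w)V$. This is clear for the empty word. For $w=au$ with $a\in\cS$, put $Z=\sigma(w)TV$. The induction hypothesis gives $T^*Z=\varphi(a)\pi(u)V=\pi(w)V$ and
\[
 \|Z\|_2^2=\nu(I_n\otimes w^*w)\le\mu(I_n\otimes w^*w)=\|T^*Z\|_2^2 .
\]
Thus equality holds and $Z=TT^*Z$, which completes the induction. The ranges of the maps $\pi(w)V$ span a dense subspace, so $\sigma(a)T=T\pi(a)$ for all $a\in\cS$, and hence for all $a\in\cA$. Therefore $\varphi=\pi$.
\end{proof}

\end{document}
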